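# A triangular basis for open spin chains with dynamic lattice supersymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hagendorf and Liénardy computed the cohomology of the supercharge of the supersymmetric open XXZ chain and of its higher-spin analogues. We give a short proof of their theorem. For every spin and every length, we write down a basis in which the supercharge pairs all vectors but one. The remaining vector is their representative of the ground state. The basis property follows from triangularity, so the proof needs neither induction on the length nor homological algebra. We also derive their results on non-diagonal boundary interactions, with a correction for chains of one site, and their sum rules for scalar products of ground states.

## 1 Introduction

The open spin $1/2$ XXZ chain with anisotropy $\Delta=-1/2$ and suitable boundary fields is supersymmetric [1]. Its Hamiltonian is the anticommutator of a nilpotent operator $\mathfrak Q$, which lengthens the chain by one site, with the adjoint $\mathfrak Q^\dagger$. Similar supercharges exist for every spin $\ell/2$ [2]. The zero-energy states of these chains correspond to the cohomology classes of $\mathfrak Q$ [3].

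Hagendorf and Liénardy [4] determined this cohomology. Their main result, Theorem 4.5, states that it is one-dimensional for each length $L$ and gives a representative built from a two-site state $\chi$. This representative leads to exact sum rules for overlaps of ground states. Their proof takes four lemmas. It solves the cases $L=1,2$, finds a normal form for cocycles, and shows that appending $\chi$ is surjective and injective on cohomology.

In this article, we replace these steps by one observation. Given a spin configuration, remove as many blocks $\ell0$ as possible from its right end. The last two remaining letters assign to the configuration a vector in which it is the lowest term. These vectors form a basis, and the action of $\mathfrak Q$ on them is evident.

Other routes to the dimension of the cohomology are known. Huijse and Hagendorf [5] counted the ground states of the related $M_\ell$ fermion models using double complexes, and also gave a shorter argument for free boundary conditions. Furthermore, after a rescaling, $\mathfrak Q$ is the dual of the reduced bar differential of the algebra $\mathbb C[t]/(t^{\ell+2})$. The dimension therefore follows by comparing the bar resolution with the classical periodic resolution [6]. Bar complexes of monomial algebras can also be treated by Anick's resolution [7], by algebraic Morse theory [8, 9], or by an induction on words [10].

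Morse theory is the closest to our argument. The pairing of configurations that we use is the mirror image of the matching in [8, 9] for this algebra. Producing a basis from distinct leading terms is also a familiar device, see for instance [11, Lemma 4.1]. The simplification comes from replacing each removed block $\ell0$ by $\chi$. This turns the matching into a basis given in closed form. No acyclicity check, sum over gradient paths or comparison of resolutions is then required, and the representative appears together with the dimension. We use no result of the works just cited.

The article is organised as follows. Section 2 defines the supercharges. Section 3.1 proves the main theorem, and Section 3.2 treats the boundary deformation of [4]. In Section 4, we deduce the sum rules. Section 5 contains our conclusions. Theorem numbers in [4] refer to its arXiv version.

## 2 Dynamic lattice supersymmetry

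In this section, we fix the notation and check the identities on which the proofs rest.

**Supercharge.** Fix $\ell\geqslant1$. Let $V=\mathbb C^{\ell+1}$ have the orthonormal basis $|0\rangle,\dots,|\ell\rangle$, and set $V^L=V^{\otimes L}$ and $V^0=\mathbb C$. We write tensor products by juxtaposition. Let
$$
q=e^{\mathrm i\pi/(\ell+2)},\qquad \{m\}=\frac{q^m-q^{-m}}{q-q^{-1}}.
$$
For $1\leqslant m\leqslant\ell+1$, we have $\{m\}=\{\ell+2-m\}>0$. The local supercharge $\mathfrak q:V\to V^2$ and the state $\chi\in V^2$ of [4] are
$$
\mathfrak q|m\rangle=\sum_{k=0}^{m-1}\sqrt{\frac{\{m+1\}}{\{m-k\}\{k+1\}}}\;|k,m-k-1\rangle,
\qquad
\chi=\sum_{m=0}^{\ell}\frac{|m,\ell-m\rangle}{\{m+1\}}.
$$
The supercharge $\mathfrak Q:V^L\to V^{L+1}$ is $\mathfrak Q=\sum_{i=1}^L(-1)^i\mathfrak q_i$, where $\mathfrak q_i$ acts on site $i$. It vanishes on $V^0$ and obeys
$$
\mathfrak Q(\alpha\beta)=(\mathfrak Q\alpha)\beta+(-1)^L\alpha(\mathfrak Q\beta),\qquad \alpha\in V^L. \tag{1}
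$$

As in [5], a rescaling removes the coefficients. Set $e_m=|m\rangle/\sqrt{\{m+1\}}$, so that $e_0=|0\rangle$ and $e_\ell=|\ell\rangle$. Then
$$
\mathfrak qe_m=\sum_{a+b=m-1}e_ae_b,\qquad \chi=\sum_{a+b=\ell}e_ae_b, \tag{2}
$$
where all indices lie in $\{0,\dots,\ell\}$. For $r\leqslant\ell$, both $\mathfrak q_1$ and $\mathfrak q_2$ map $\sum_{a+b=r}e_ae_b$ to $\sum_{a+b+c=r-1}e_ae_be_c$. Hence $\mathfrak Q$ annihilates $\chi$ and each $\mathfrak qe_m$. By (1), we also have $\mathfrak Q^2(\alpha\beta)=(\mathfrak Q^2\alpha)\beta+\alpha(\mathfrak Q^2\beta)$. Therefore
$$
\mathfrak Q\chi=0,\qquad \mathfrak Q^2=0. \tag{3}
$$

**Cohomology.** Following [4], we define
$$
\mathcal H^1(\mathfrak Q)=\ker\mathfrak Q|_{V^1},\qquad
\mathcal H^L(\mathfrak Q)=\ker\mathfrak Q|_{V^L}\big/\,\mathfrak QV^{L-1}\quad (L\geqslant2).
$$
The Hamiltonian is $H=\mathfrak Q\mathfrak Q^\dagger+\mathfrak Q^\dagger\mathfrak Q$. Its zero-energy states are the non-zero vectors annihilated by both $\mathfrak Q$ and $\mathfrak Q^\dagger$. Since $\ker\mathfrak Q^\dagger=(\operatorname{im}\mathfrak Q)^\perp$, they span the orthogonal complement of $\operatorname{im}\mathfrak Q$ in $\ker\mathfrak Q$. In $V^L$, this complement is isomorphic to $\mathcal H^L(\mathfrak Q)$.

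**Boundary deformation.** The following definitions from [4] are needed only in Section 3.2. Let $\bar{\mathfrak q}$ be the conjugate of $\mathfrak q$ by the spin reversal $e_m\mapsto e_{\ell-m}$, that is, $\bar{\mathfrak q}e_m=\sum_{a+b=\ell+m+1}e_ae_b$. For $y\in\mathbb C$ and $0\leqslant i\leqslant\ell+1$, set
$$
\phi(z)=-\sum_{m=0}^\ell z^{m+1}e_m,\qquad z_i=q^{2(i+1)}y,\qquad \xi_i=x\bigl(\phi(y)-\phi(z_i)\bigr),
$$
where $x=(1+|y|^{2(\ell+2)})^{-1/2}$. The deformed local supercharge acts on $v\in V$ by
$$
\mathfrak q(y)v=x\bigl(\mathfrak qv+y^{\ell+2}\bar{\mathfrak q}v+\phi(y)v+v\phi(y)\bigr).
$$
For $0\leqslant j,k\leqslant\ell+1$ and $\psi\in V^L$, one defines
$$
\mathfrak Q_{j,k}(y)\psi=\xi_j\psi+(-1)^{L-1}\psi\,\xi_k+\sum_{i=1}^L(-1)^i\mathfrak q(y)_i\psi. \tag{4}
$$
At $y=0$, all these operators equal $\mathfrak Q$. Their cohomology and Hamiltonians are defined as above.

## 3 Zero-energy states

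In this section, we compute the cohomology, first for $y=0$ and then for $y\neq0$.

### 3.1 The case $y=0$

For $n\geqslant0$, we set
$$
\gamma_{2n}=\chi^n,\qquad \gamma_{2n+1}=e_0\chi^n.
$$
The main theorem is the following statement, which is Theorem 4.5 of [4].

**Theorem 3.1.** *For all $\ell\geqslant1$ and $L\geqslant1$, the space $\mathcal H^L(\mathfrak Q)$ is one-dimensional and is spanned by the class of $\gamma_L$.*

Thus $H$ has a zero-energy state for each length, unique up to a factor. The proof uses one lemma.

For a word $w=m_1\cdots m_L$ in the letters $0,\dots,\ell$, let $e_w=e_{m_1}\cdots e_{m_L}$, with $e_w=1$ for the empty word. We order words of equal length from the right: the lower of two words has the smaller letter at the last site where they differ. The *lowest word* of a non-zero vector is the lowest $w$ such that $e_w$ occurs in its expansion. The lowest word of a product is the concatenation of the lowest words of its factors.

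**Lemma 3.2.** *Let $F_L$ be the family of all vectors $e_we_m\chi^n$ that lie in $V^L$, where $w$ is a word, $1\leqslant m\leqslant\ell$ and $n\geqslant0$. For each $L\geqslant1$, the vectors of $F_L$, the images under $\mathfrak Q$ of the vectors of $F_{L-1}$, and $\gamma_L$ together form a basis of $V^L$.*

*Proof.* By (2), the lowest words of $\chi$ and $\mathfrak qe_m$ are $\ell0$ and $(m-1)0$. By (1) and (3),
$$
\mathfrak Q(e_we_m\chi^n)=\bigl((\mathfrak Qe_w)e_m\pm e_w\,\mathfrak qe_m\bigr)\chi^n.
$$
Every word in $(\mathfrak Qe_w)e_m$ ends in $m>0$. Hence the lowest word in the bracket is $w\,(m-1)\,0$. We obtain the following table.

| vector | lowest word |
|---|---|
| $e_we_m\chi^n$ | $w\,m\,(\ell0)^n$ |
| $\mathfrak Q(e_we_m\chi^n)$ | $w\,(m-1)\,0\,(\ell0)^n$ |
| $\chi^n$ or $e_0\chi^n$ | $(\ell0)^n$ or $0\,(\ell0)^n$ |

Every word occurs exactly once in the right column. Indeed, it can be written uniquely as $u\,(\ell0)^n$, where $u$ does not end in $\ell0$. Then $u$ either ends in a non-zero letter, or ends in $0$ preceded by a letter smaller than $\ell$, or is empty or the single letter $0$. These three cases are the three rows.

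The matrix that expresses our vectors in the basis $(e_w)$ is therefore square and triangular, with diagonal entries $\pm1$. ∎

*Proof of Theorem 3.1.* By (1) and (3), $\mathfrak Q$ annihilates $\gamma_L$ and the vectors of $\mathfrak QF_{L-1}$. By Lemma 3.2 at length $L+1$, it maps the remaining basis vectors, those of $F_L$, to linearly independent vectors. Hence
$$
\ker\mathfrak Q|_{V^L}=\mathbb C\gamma_L\oplus\operatorname{span}\mathfrak QF_{L-1},
\qquad
\mathfrak QV^{L}=\operatorname{span}\mathfrak QF_{L}
$$
for each $L\geqslant1$. Since $F_0$ is empty, the theorem follows. ∎

**Example.** For $\ell=1$, we have $\chi=|01\rangle+|10\rangle$. At $L=3$, the basis reads as follows, with the lowest word written first in each vector:
$$
\begin{aligned}
F_3&:\quad |001\rangle,\quad |011\rangle,\quad |101\rangle,\quad |111\rangle,\quad |110\rangle+|101\rangle,\\
\mathfrak QF_2&:\quad |000\rangle,\quad |100\rangle-|001\rangle,\\
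\gamma_3&:\quad |010\rangle+|001\rangle.
\end{aligned}
$$

### 3.2 The case $y\neq0$

**Theorem 3.3.** *Let $y\neq0$ and $0\leqslant j,k\leqslant\ell+1$. Then $\mathfrak Q_{j,k}(y)^2=0$, and $\mathcal H^L(\mathfrak Q_{j,k}(y))=0$ for each $L\geqslant2$. The kernel of $\mathfrak Q_{j,k}(y)$ on $V^1$ is $\mathbb C(\xi_j-\xi_k)$, which vanishes if and only if $j=k$.*

Theorem 4.2 of [4] asserts that the cohomology also vanishes at $L=1$. For $j\neq k$, this holds only if the complex is extended to $V^0$ by means of (4). The correction does not affect the Hamiltonians of [4], which are defined for $L\geqslant2$ and have no zero-energy states when $y\neq0$.

The proof is a variant of the contracting homotopy in [4]. Subtracting $\xi_j$ from the vectors $\xi_i$ allows us to treat all $j$ at once.

*Proof.* Sorting the terms $z^{a+b+2}e_ae_b$ of $\phi(z)^2$ according to whether $a+b$ is less than, equal to or greater than $\ell$, we find
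$$
(\mathfrak q+z^{\ell+2}\bar{\mathfrak q})\phi(z)=z^{\ell+2}\chi-\phi(z)^2.
$$
We subtract this identity at $z=z_i$ from the one at $z=y$. Since $z_i^{\ell+2}=y^{\ell+2}$, this gives
$$
\mathfrak q(y)\xi_i=x^2\bigl(\phi(z_i)^2-\phi(y)\phi(z_i)-\phi(z_i)\phi(y)+\phi(y)^2\bigr)=\xi_i^2. \tag{5}
$$

Set $\eta_i=\xi_i-\xi_j=x(\phi(z_j)-\phi(z_i))$. The $\ell+1$ vectors $\eta_i$ with $i\neq j$ form a basis of $V$. Indeed, a linear relation between them yields numbers $\lambda_0,\dots,\lambda_{\ell+1}$ with $\sum_i\lambda_iz_i^p=0$ for $p=0,\dots,\ell+1$. The $z_i$ are distinct, so the Vandermonde determinant forces all $\lambda_i$ to vanish.

Let $D=\mathfrak Q_{j,k}(y)$, extended to $V^0$ by (4), so that $D1=-\eta_k$. For $v\in V$, equation (4) gives
$$
D(v\psi)+vD\psi=\bigl(\xi_jv+v\xi_j-\mathfrak q(y)v\bigr)\psi.
$$
For $v=\eta_i$, the bracket equals $-\eta_i^2$ by (5). Thus
$$
D(\eta_i\psi)=-\eta_i(\eta_i\psi+D\psi). \tag{6}
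$$
It follows that $D^21=0$ and $D^2(\eta_i\psi)=\eta_iD^2\psi$. Hence $D^2=0$.

Define $s:V^L\to V^{L-1}$ by $s(\eta_i\psi)=-\psi$ for $i\neq j$. By (6), we have $sD+Ds=1$ on $V^L$ for each $L\geqslant1$. Every $\psi\in V^L$ with $D\psi=0$ therefore equals $D(s\psi)$. For $L\geqslant2$, this means that the cohomology vanishes. For $L=1$, the kernel is $DV^0=\mathbb C\eta_k$. ∎

## 4 Scalar products of the zero-energy states

In this section, we return to $y=0$ and derive the sum rules of [4] from Theorem 3.1. Let $\psi_L\in V^L$ be a zero-energy state of norm one, and set $\psi_0=1$.

**Factorisation.** If $\alpha\in V^L$ satisfies $\mathfrak Q\alpha=0$, then $\alpha-\psi_L\langle\psi_L|\alpha\rangle$ lies in $\operatorname{im}\mathfrak Q$ by Theorem 3.1. Consequently,
$$
\langle\beta|\alpha\rangle=\langle\beta|\psi_L\rangle\langle\psi_L|\alpha\rangle
\qquad\text{whenever}\quad \mathfrak Q\alpha=0,\quad \mathfrak Q^\dagger\beta=0. \tag{7}
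$$

**Special components.** By (2), $\mathfrak q^\dagger$ annihilates every two-site basis vector that contains the letter $\ell$. Hence $\mathfrak Q^\dagger$ annihilates the alternating state $N_L=|0\ell0\ell\cdots\rangle\in V^L$ and, for even $L$, the state $|\ell0\cdots\ell0\rangle$. Both have scalar product $1$ with $\gamma_L$. Moreover, $\mathfrak Q$ annihilates $\chi^ne_0$, whose scalar product with $N_{2n+1}$ is $1$.

Thus (7) shows that $c_L=\langle N_L|\psi_L\rangle$ is non-zero. We fix the phase of $\psi_L$ by $c_L>0$, and set $c_0=1$. The same equation gives
$$
\langle\psi_L|\gamma_L\rangle=\frac1{c_L},\qquad
\langle\psi_{2n+1}|\chi^ne_0\rangle=\frac1{c_{2n+1}},\qquad
\langle\ell0\cdots\ell0|\psi_{2n}\rangle=c_{2n}. \tag{8}
$$

We call the sum of the letters of a word its *weight*. Since $\mathfrak Q$ lowers the weight by one, $H$ preserves it. The unique zero-energy state therefore has a definite weight. As $c_L\neq0$, this is the weight $\ell\lfloor L/2\rfloor$ of $N_L$.

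**Sum rules.** The following statement contains Theorems 5.8 and 5.9 of [4], in the normalisation just fixed.

**Theorem 4.1.** *Let $L_1,\dots,L_p\geqslant0$.*

*(i) For $L=L_1+\dots+L_p$, we have*
$$
\langle\psi_L|\psi_{L_1}\cdots\psi_{L_p}\rangle=\frac{c_{L_1}\cdots c_{L_p}}{c_L}
$$
*if at most one $L_i$ is odd. Otherwise, the scalar product is zero.*

*(ii) For $L=L_1+\dots+L_p+p-1$, we have*
$$
\langle\psi_L|\psi_{L_1}e_\ell\,\psi_{L_2}e_\ell\cdots e_\ell\,\psi_{L_p}\rangle=\frac{c_L}{c_{L_1}\cdots c_{L_p}}
$$
*if at most one $L_i$ is even. Otherwise, the scalar product is zero.*

*Proof.* (i) Let $\alpha=\psi_{L_1}\cdots\psi_{L_p}$, and let $r$ be the number of odd $L_i$. The weight of $\alpha$ is $\ell(L-r)/2$. For $r\geqslant2$, it differs from that of $\psi_L$, so the scalar product vanishes.

For $r\leqslant1$, cutting $N_L$ into blocks of lengths $L_i$ yields alternating words, and the block of odd length, if present, starts with $0$. Hence $\langle N_L|\alpha\rangle=\prod_ic_{L_i}$ by (8). Since $\mathfrak Q\alpha=0$ by (1), equation (7) with $\beta=N_L$ proves the claim.

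(ii) Let $\beta=\psi_{L_1}e_\ell\cdots e_\ell\psi_{L_p}$, and let $r$ be the number of even $L_i$. The weight of $\beta$ is $\ell(L+r-1)/2$. For $r\geqslant2$, it differs from that of $\psi_L$.

For $r\leqslant1$, we compute $\langle\beta|\gamma_L\rangle$ by first contracting the separating factors $e_\ell$. Each of them meets one site of a factor $\chi$ of $\gamma_L$, and leaves $e_0$ on the other site. If $r=0$, this leaves $\gamma_{L_i}$ on every block. If $L_k$ is even, it leaves $\chi^{(L_i-1)/2}e_0$ on the blocks $i<k$, and $\gamma_{L_i}$ on the blocks $i\geqslant k$. In both cases, (8) gives $\langle\beta|\gamma_L\rangle=\prod_ic_{L_i}^{-1}$.

Finally, $\mathfrak Q^\dagger\beta=0$, because $\mathfrak Q^\dagger$ annihilates each block and $\mathfrak q^\dagger$ annihilates each pair of sites that contains a separator. Equation (7) with $\alpha=\gamma_L$ gives $\langle\beta|\psi_L\rangle=c_L/\prod_ic_{L_i}$. This number is real, which proves the claim. ∎

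## 5 Conclusion

We have obtained the cohomology of the supercharge from an explicit basis. Apart from $\mathfrak Q^2=0$ and $\mathfrak Q\chi=0$, the argument needs only the lowest words of $\chi$ and $\mathfrak qe_m$. It also yields bases of the kernel and image of $\mathfrak Q$. Since the diagonal entries in Lemma 3.2 are $\pm1$, Theorem 3.1 remains valid over any commutative ring when $\mathfrak q$ and $\chi$ are defined by (2).

The sum rules follow from the single identity (7). The values of the components $c_L$, conjectured in [4] for $\ell=1$, are a separate problem that we have not addressed.
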